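\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Sharp decay under exponential dissipation]{Sharp Universal Decay for the Navier--Stokes and Burgers Equations with Exponential Dissipation}
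\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes equations, exponential dissipation, ultra-analyticity, far dissipation range}

\begin{document}

\begin{abstract}
Periodic solutions of the Navier--Stokes equations become entire when the dissipation rate grows like $e^{|k|/k_d}$. Bardos, Frisch, Pauls, Ray and Titi bounded their Fourier coefficients by $\exp(-C(|k|/k_d)\ln|k|)$ for every $C<1/(2\ln2)$, and conjectured that the true constant is $1/\ln 2$ in every dimension. We prove the upper bound with the constant $1/\ln2$ for all finite-energy solutions. We also prove that the spectral tail of almost every real solution decays at exactly this rate, in every dimension and for all values of the parameters. For the Burgers equation, every nonzero solution of mean zero attains the rate along a sequence of wavenumbers. The main step is a central limit theorem for the sign-changing Fourier recursion of the planar equation.
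\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and scope}

Strong periodic solutions of the Navier--Stokes equations are analytic in space, so their Fourier coefficients decay at least exponentially; see Foias--Temam \cite{FT}. The exponential rate is expected to depend on the viscosity and on the flow. Bardos, Frisch, Pauls, Ray and Titi \cite{BFPRT} found a different picture for
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=-\mu e^{a|D|}u,\qquad \nabla\cdot u=0,\qquad x\in(\R/2\pi\Z)^d,\quad d\ge2,
\end{equation}
and for the Burgers equation
\begin{equation}\label{Bu}
\partial_tu+u\partial_xu=-\mu e^{a|D|}u,\qquad x\in\R/2\pi\Z,
\end{equation}
which we call the case $d=1$. Here $\mu>0$, $a=1/k_d>0$, and $e^{a|D|}$ has symbol $e^{a|k|}$. They proved that finite-energy solutions are entire for $t>0$, and that
\begin{equation}\label{old}
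|\widehat u(k,t)|\le e^{-Ca|k|\ln|k|}\quad\text{for large }|k|,\qquad\text{whenever } C<\frac1{2\ln2};
\end{equation}
see \cite[Corollary 3.1 and Remark 3.1]{BFPRT}. A dominant balance argument and high-precision simulations of \eqref{Bu} led them to conjecture that the leading-order asymptotics has this form with
\[
C=C_\star=\frac1{\ln2}
\]
in every dimension, independently of $\mu$ and of the initial data.

Pauls and Ray \cite{PR} later derived formal expansions for complex solutions of \eqref{Bu} with only positive frequencies, and announced that the leading term for their recursion can be justified. To our knowledge \eqref{old} has not been improved, and no matching lower bound is known for a real solution. The question we address is therefore:
\begin{quote}
Do all solutions decay with the constant $C_\star$, and does the incompressible nonlinearity, in spite of its cancellations, produce a tail of that size?
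\end{quote}

Both answers are affirmative, the second for almost every solution. We adapt the scheme by which Dong, Hu and Wang \cite{DHW} found the exact constant in the logarithmic ultra-analyticity of linear nonlocal elliptic equations. There are three results.
\begin{itemize}
\item \emph{Upper estimate.} Every solution decays with the constant $C_\star$.
\item \emph{Sharpness for Navier--Stokes.} Almost every real solution decays no faster.
\item \emph{Rigidity for Burgers.} When $d=1$, no nonzero datum gives a faster rate on a set of times of positive measure.
\end{itemize}

\subsection{The upper estimate}

Let $\cH$ be the space of real $L^2$ fields of mean zero, divergence free if $d\ge2$, with $\|u\|_2^2=\sum_k|\widehat u(k)|^2$. Each $u_0\in\cH$ generates a unique global solution $u$. Note that $C_\star a R\ln R=aR\log_2R$.

\begin{theorem}[Upper estimate]\label{thm1}
Let $d\ge1$, $a,\mu,t_0>0$ and $u_0\in\cH$. There is a constant $C$, depending only on $d,a,\mu,t_0$ and $\|u_0\|_2$, such that
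\begin{equation}\label{upper}
\sum_{|k|\ge R}|\widehat u(k,t)|\le\exp\big(-aR\log_2R+CR\big),\qquad R\ge1,\quad t\ge t_0.
\end{equation}
\end{theorem}

This doubles the constant in \eqref{old} and includes the endpoint.

\subsection{Sharpness for the Navier--Stokes equations}

Shear flows solve the linear equation and decay much faster than \eqref{upper}. A lower bound can therefore hold only for generic data. Let $\cH_N\subset\cH$ consist of the trigonometric polynomials with spectrum in $\{|k|\le N\}$, and put
\[
\cE(R,t)=\Big(\sum_{|k|\ge R}|\widehat u(k,t)|^2\Big)^{1/2}.
\]

\begin{theorem}[Universality of $C_\star$]\label{thm2}
Let $d\ge2$ and $a,\mu>0$. There is $N=N(a)$ with the following property. Let $\cX$ be any finite-dimensional space with $\cH_N\subset\cX\subset\cH$. Then for Lebesgue almost every $(t,u_0)\in(0,\infty)\times\cX$, the solution of \eqref{NS} satisfies
\begin{equation}\label{asym}
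\ln\cE(R,t)=-\frac{a}{\ln 2}\,R\ln R+O(R\ln\ln R)\qquad\text{as }R\to\infty,
\end{equation}
and
\begin{equation}\label{limsup}
-\infty<\limsup_{|k|\to\infty}\frac{\ln|\widehat u(k,t)|+a|k|\log_2|k|}{|k|}<\infty.
\end{equation}
\end{theorem}

Formula \eqref{asym} is the conjectured asymptotics, expressed through the energy beyond wavenumber $R$. It holds as a full limit in $R$. Formula \eqref{limsup} says that even the order of the correction in \eqref{upper} is the right one. Since $\cX$ may contain any prescribed element of $\cH$, rough data are covered, and the data that satisfy both formulas at almost every time are dense in $\cH$.

\subsection{Rigidity for the Burgers equation}

\begin{theorem}[Burgers equation]\label{thm3}
Let $d=1$ and $a,\mu>0$.
\begin{enumerate}
\item The conclusions of Theorem \ref{thm2} hold for \eqref{Bu} with $N=1$.
\item For every $u_0\in\cH\setminus\{0\}$, \eqref{limsup} holds for almost every $t>0$.
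\end{enumerate}
\end{theorem}

\subsection{Strategy of proof}

The scheme of \cite{DHW} has two halves. One estimates the solution with the weight $e^{\sigma|k|}$ for all $\sigma$, keeps every loss in the exponent arbitrarily small, and optimizes $\sigma$. One then shows that the resulting constant is exact by following the dominant chain of interactions in a solution with one-sided spectrum.

For the first half, let $U_\sigma$ be the weighted $\ell^1$ norm of $\widehat u$. Duhamel's formula gives, roughly,
\[
U_{\sigma+a-\varepsilon}\lesssim\varepsilon^{-1}U_\sigma^2 .
\]
With summable losses $\varepsilon$ we get $\ln U_\sigma\lesssim2^{\sigma/a}$, and $\sigma\approx a\log_2R$ yields \eqref{upper}. An iteration on the weight already appears in \cite{BFPRT}, where energy estimates gain $a/2$ per step.

For the second half, the dominant chain is $k\to2k\to4k\to\cdots$. The recursions in \cite{DHW} are positive, so all other chains can be discarded. This fails for \eqref{NS}: the interaction coefficient changes sign, and it vanishes on the dominant pair $(k/2,k/2)$. We follow a whole Gaussian packet of frequencies instead. Its axes are slightly tilted against its mean frequency, which makes the averaged coefficient positive. After a suitable imaginary translation, the equation maps such a packet to another one at twice the frequency. The averaged coefficient degenerates logarithmically along the cascade, and Proposition \ref{step} shows that the errors nevertheless stay small at all steps.

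This produces complex solutions with the right decay. The upper estimate is uniform in a complex neighborhood of the real data, so an inequality of Cartan type passes the lower bound to almost every real datum.

\subsection{Connections and potential applications}

Gaussian packets in a narrow cone of frequencies were used by Li and Sinai \cite{LS} in their renormalization construction of complex blow-up for the ordinary Navier--Stokes equations on $\R^3$. Our cascade is in that spirit, although the profile, the scaling and the stability argument differ. The use of potential theory to pass from one example to almost every parameter is familiar in small divisor problems; see P\'erez-Marco \cite{PM}.

The conjecture was motivated in \cite{BFPRT} by intermittency. For ordinary viscosity, fluctuations of the decay rate are amplified in the far dissipation range, whereas a universal rate cannot fluctuate. Theorem \ref{thm2} confirms that the leading rate is deterministic for every ensemble of data with a density on $\cX$. It also shows that the derivative scale $n!/(\ln n)^n$, found for linear elliptic equations in \cite{DW,DHW}, is the exact scale of a nonlinear flow; see Corollary \ref{cor}.

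Sections \ref{sec2}, \ref{sec3} and \ref{sec4} prove the three theorems in order. Section \ref{sec5} discusses optimality.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

Writing $u(x,t)=\mu v(x,\mu t)$, we assume from now on that $\mu=1$. With $\varphi(k)=e^{a|k|}$, both equations read
\begin{equation}\label{ode}
(\partial_t+\varphi(k))\widehat u(k)=-\widehat B(u,u)(k),\qquad
|\widehat B(u,v)(k)|\le|k|\sum_{p+q=k}|\widehat u(p)||\widehat v(q)|,
\end{equation}
where $B$ is bilinear and includes the Leray projection if $d\ge2$. We extend $B$ bilinearly to the complexification $\cH_\CC$.

\subsection{Complex times and complex data}

\begin{lemma}[Local solutions]\label{local}
For $L\ge1$ there is $T\in(0,1]$ such that each $u_0\in\cH_\CC$ with $\|u_0\|_2<L$ generates a unique solution $u(t)=\Phi_t(u_0)$, continuous in $\cH_\CC$ on the sector $\{|\arg t|\le\pi/3,\ |t|\le T\}$. It is holomorphic in $(t,u_0)$ for $t$ in the interior, and
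\begin{equation}\label{smooth}
|\widehat u(k,t)|\le Le^{-\varphi(k)\re t}+8L^2|k|/\varphi(k).
\end{equation}
Real solutions are global, and their $L^2$ norm does not increase.
\end{lemma}

\begin{proof}
We have $|\widehat B(u,v)(k)|\le|k|\|u\|_2\|v\|_2$. Along the segment $[0,t]$,
\[
\int_0^t|e^{-(t-s)\varphi(k)}|\,|ds|\le\min\{T,2/\varphi(k)\}\le(2T/\varphi(k))^{1/2}.
\]
Since $\sum|k|^2/\varphi(k)<\infty$, the Duhamel bilinear form has norm $O(T^{1/2})$ on the continuous $\cH_\CC$-valued functions on the sector that are holomorphic inside. For small $T$ the Picard iterates converge uniformly in $(t,u_0)$, and $\|u(t)\|_2\le2L$. The same estimate gives uniqueness and \eqref{smooth}. In particular $u$ is smooth for $t>0$. Real solutions thus obey the energy inequality and can be continued indefinitely.
\end{proof}

\subsection{Iteration of the analytic weight}

Let $D(t_*,r)\subset\CC$ denote the open disc with center $t_*$ and radius $r$. For a disc $D$ set
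\[
\|u\|_{\sigma,D}=\sum_ke^{\sigma|k|}\sup_{t\in D}|\widehat u(k,t)|.
\]

\begin{lemma}[Squaring estimate]\label{square}
Let $\sigma\ge0$, $0<\varepsilon\le a$ and $0<r\le1$. Let $u$ be a solution of \eqref{ode} whose coefficients are holomorphic on $D(t_*,2r)$. If $\|u\|_{\sigma,D(t_*,2r)}\le U$ and $U\ge1/r$, then
\[
\|u\|_{\sigma+aj-\varepsilon,D(t_*,r)}\le\big(4(1+1/\varepsilon)U\big)^{2^j},\qquad j=0,1,2,\dots.
\]
\end{lemma}

\begin{proof}
Put $\sigma_j=\sigma+aj-\varepsilon(1-2^{-j})\ge0$, $D_j=D(t_*,r+2^{-j}r)$ and $U_j=\max\{\|u\|_{\sigma_j,D_j},1/r\}$. For $t\in D_{j+1}$ and $h=2^{-j-1}r$, the segment $[t-h,t]$ lies in $D_j$, and
\[
\widehat u(k,t)=e^{-h\varphi(k)}\widehat u(k,t-h)-\int_0^he^{-s\varphi(k)}\widehat B(u,u)(k,t-s)\,ds.
\]
Multiply by $e^{\sigma_{j+1}|k|}=\varphi(k)e^{\sigma_j|k|}e^{-2^{-j-1}\varepsilon|k|}$. We use
\[
\varphi e^{-h\varphi}\le\frac1h,\qquad \int_0^h\varphi e^{-s\varphi}ds\le1,\qquad |k|e^{-2^{-j-1}\varepsilon|k|}\le\frac{2^{j+1}}\varepsilon,
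\]
together with $e^{\sigma_j|p+q|}\le e^{\sigma_j|p|}e^{\sigma_j|q|}$. This gives
\[
U_{j+1}\le2^{j+1}(U_j/r+U_j^2/\varepsilon)\le2^{j+1}(1+1/\varepsilon)U_j^2.
\]
Hence $V_j=2^{j+2}(1+1/\varepsilon)U_j$ satisfies $V_{j+1}\le V_j^2$, and $U_j\le V_0^{2^j}$.
\end{proof}

Take $\sigma=0$, $\varepsilon=a$ and $R\le2^{j-1}<2R$. We obtain, for $R\ge1$,
\begin{equation}\label{tail}
\sum_{|k|\ge R}|\widehat u(k,t_*)|\le e^{-aR\log_2R}\big(4(1+1/a)U\big)^{4R}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $L=1+\|u_0\|_2$ and $\tau=\frac12\min\{t_0,T\}$. For $t\ge t_0$, apply Lemma \ref{local} from the initial time $t-\tau$. By \eqref{smooth}, $\|u\|_{0,D(t,\tau/2)}$ is bounded in terms of $d,a,L,\tau$. Now use \eqref{tail}.
\end{proof}

We also need a complex version. A finite-dimensional space $\cX\subset\cH$ is identified with a Euclidean space through an orthonormal basis.

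\begin{proposition}[Uniform estimate near the real data]\label{complex}
Let $Q$ be the product of an interval $[t_1,t_2]\subset(0,\infty)$ and a closed ball about $0$ in $\cX$. There are $\delta,C_0>0$ such that every function $(t,u_0)\mapsto\widehat u(k,t)$ extends holomorphically to the $\delta$-neighborhood $\Omega$ of $Q$ in $\CC\times\cX_\CC$, and
\begin{equation}\label{upperC}
|\widehat u(k,t)|\le\exp\big(-a|k|\log_2|k|+C_0|k|\big)\quad\text{on }\Omega,\qquad k\ne0.
\end{equation}
For real $t$, the extension is the value at time $t$ of the solution with complex datum $u_0$.
\end{proposition}

\begin{proof}
Let $L\ge1$ exceed the radius of the ball, and choose $n$ with $t_2/n<T$. By the energy inequality, the $n$-fold composition $(\Phi_{t/n})^n(u_0)$ is defined and holomorphic on an open set containing $Q$. That set contains the $2\delta$-neighborhood of $Q$ for some $\delta<\min\{1,t_1/4\}$. The composition solves \eqref{ode} on $Q$, hence on this neighborhood by the identity theorem. Estimate \eqref{smooth}, applied to the last factor, bounds $\|u\|_{0,D(t,\delta)}$ uniformly for $(t,u_0)\in\Omega$. Then \eqref{tail} with $R=|k|$ gives \eqref{upperC}. For real $t$ the composition is a concatenation of local solutions.
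\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

The proof has three parts. We first reduce the theorem to a lower bound for complex solutions with one-sided spectrum. We then analyze one doubling of a Gaussian packet. Finally we construct solutions to which this analysis applies at every scale.

\subsection{From one-sided solutions to real solutions}

Let $\Gamma=\{k\in\Z^d:k_1\ge1,\ |k|\le2k_1\}$. This set is closed under addition. For fields with spectrum in $\Gamma$, the system \eqref{ode} is triangular with respect to $k_1$, and all its sums are finite. A datum $v_0$ with spectrum in $\Gamma$ therefore determines unique entire functions $\widehat v(k,\cdot)$, $k\in\Gamma$. We call them the \emph{one-sided solution}. Consider the following property.

\medskip
\noindent$(\mathrm L_N)$\quad\emph{There is a constant $C$ such that, for every large $R$, some $v_0\in(\cH_N)_\CC$ with spectrum in $\Gamma$ and $\|v_0\|_2\le C$, and some $k\in\Gamma$ with $R\le|k|\le R+2R^{2/3}$, satisfy}
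\[
|\widehat v(k,1)|\ge\exp\big(-a|k|\log_2|k|-C|k|\big).
\]

\begin{proposition}[Transfer to real data]\label{transfer}
Let $d\ge1$. If $(\mathrm L_N)$ holds, then so do the conclusions of Theorem \ref{thm2}, with this $N$.
\end{proposition}

We use a form of Cartan's classical estimate, whose proof we include. For the facts on Green functions see \cite{Ra}.

\begin{lemma}\label{cartan}
Let $Q\subset\R^n$ be compact and convex, and let $\Omega$ be its $\delta$-neighborhood in $\CC^n$. There are $c,C>0$ with the following property. Let $f$ be holomorphic on $\Omega$ with $|f|\le1$, and let $\Lambda\ge1$. Suppose that $|f(z_0)|\ge e^{-\Lambda}$, where $|\im z_0|\le\delta/2$ and $Q$ contains the real ball of radius $\delta$ about $\re z_0$. Then
\[
\int_Q|f|^{-c/\Lambda}\,dx\le C.
\]
\end{lemma}

\begin{proof}
First let $n=1$; here we only use $\re z_0\in Q$ and $|\im z_0|\le\delta/2$. Let $\mathcal G$ be the Green function of $\Omega$. Let $\zeta_1,\dots,\zeta_\nu$ be the zeros of $f$ in the $(3\delta/4)$-neighborhood $\Omega'$ of $Q$. Then
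\[
-\ln|f|=h+\sum_i\mathcal G(\cdot,\zeta_i),
\]
where $h\ge0$ is harmonic in $\Omega'$. Harnack's inequality gives $h\le C\Lambda$ on $Q$. Since $\mathcal G(z_0,\cdot)$ has a uniform positive lower bound on $\Omega'$, we have $\nu\le C_1\Lambda$. Also $\mathcal G(x,\zeta)\le\ln(\operatorname{diam}\Omega/|x-\zeta|)$. Take $c=1/(2C_1)$. If $\nu=0$ we are done. Otherwise, on $Q$,
\[
|f(x)|^{-c/\Lambda}\le C\prod_i|x-\zeta_i|^{-1/(2\nu)}\le\frac C\nu\sum_i|x-\zeta_i|^{-1/2},
\]
and the integral of the right side is uniformly bounded.

For general $n$, choose a real unit vector $\xi$ parallel to $\im z_0$. Apply the first case to $f(\re z_0+\zeta\xi)$ on $[-\delta,\delta]$. This yields $x_1\in Q$ with $|f(x_1)|\ge e^{-C\Lambda}$. For $x\in\partial Q$, the function $f(x_1+\zeta(x-x_1))$ is holomorphic on the $(\delta/\operatorname{diam}Q)$-neighborhood of $[0,1]$. Apply the first case to it, and integrate in polar coordinates about $x_1$.
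\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
The upper bounds follow from Theorem \ref{thm1}. For the lower bounds it suffices to work on a set $Q$ as in Proposition \ref{complex} with $t_1<1<t_2$. Decrease $\delta$ so that $Q$ contains the ball of radius $2\delta$ about $(1,0)$.

Given $R$, take $v_0$ and $k=k_R$ from $(\mathrm L_N)$. For $\rho>0$, the coefficients $\rho^{p_1}\widehat v(p,t)$ form another one-sided solution. Fix $\rho$, independent of $R$, so small that its datum $v_0^\rho$ has norm at most $\delta/2$. The Picard iteration of Lemma \ref{local} keeps the spectrum in $\Gamma$. Hence the holomorphic extension of $\widehat u(k,t)$ takes the value $\rho^{k_1}\widehat v(k,1)$ at $z_0=(1,v_0^\rho)$.

Let $f$ be the component of $\widehat u(k,t)$ that is largest at $z_0$, divided by the right side of \eqref{upperC}. Lemma \ref{cartan} applies with $\Lambda=CR$. By Chebyshev's inequality, for $A>0$ the set
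\[
Q_{R,A}=\big\{(t,u_0)\in Q:\ \ln|\widehat u(k_R,t)|+a|k_R|\log_2|k_R|\le-AR\big\}
\]
has measure at most $Ce^{-cA}$, uniformly in large $R$.

Put $R_i=e^{\sqrt i}$. For each fixed $A$, a point at which the upper limit in \eqref{limsup} is $-\infty$ lies in $Q_{R_i,A}$ for all large $i$. By Fatou's lemma these points have measure at most $Ce^{-cA}$. Letting $A\to\infty$ proves \eqref{limsup} almost everywhere.

Next take $A_i=(2/c)\ln i=(4/c)\ln\ln R_i$. By the Borel--Cantelli lemma, almost every point lies in only finitely many sets $Q_{R_i,A_i}$. If $R_{i-1}\le R\le R_i$, then $\cE(R,t)\ge|\widehat u(k_{R_i},t)|$ and $|k_{R_i}|=R+O(R/\ln R)$. Thus $|k_{R_i}|\log_2|k_{R_i}|=R\log_2R+O(R)$, and \eqref{asym} follows.
\end{proof}

\subsection{One doubling of a Gaussian packet}

A planar solution is also a solution in any higher dimension, so it remains to prove $(\mathrm L_N)$ for $d=2$. Write $k^\perp=(-k_2,k_1)$ and $\widehat v(k)=4ik^\perp\psi_k$. The vorticity equation is
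\[
(\partial_t+\varphi(k))\psi_k=\frac4{|k|^2}\sum_{p+q=k}(p^\perp\cdot q)|q|^2\psi_p\psi_q.
\]
With $z=q-p$ we have $k^\perp\cdot z=2p^\perp\cdot q$ and $k\cdot z=|q|^2-|p|^2$. Symmetrizing in $p$ and $q$ gives
\begin{equation}\label{psi}
(\partial_t+\varphi(k))\psi_k=\sum_{p+q=k}b(p,q)\psi_p\psi_q,\qquad b(p,q)=\frac{(k\cdot z)(k^\perp\cdot z)}{|k|^2}.
\end{equation}
We set $b=0$ if $k=0$. For a unit vector $\omega$ and $P:\Z^2\to\R$, define
\[
\cT_\omega P(k)=e^{-a(|k|-\omega\cdot k)}\sum_{p+q=k}b(p,q)P(p)P(q).
\]
This map arises from \eqref{psi} by dropping the time derivative and multiplying by $e^{a\omega\cdot k}/\varphi(k)$.

Let $M>0$, $m\in\R^2\setminus\{0\}$, and let $H$ be a positive definite symmetric matrix. Put $|x|_H^2=x\cdot Hx$. The \emph{Gaussian with parameters} $(M,m,H)$ is
\[
G(k)=\frac{M\sqrt{\det H}}{2\pi}\,e^{-|k-m|_H^2/2}.
\]
We write $K=|m|$, $\omega=m/K$ and $\ell=\log_2K$. Let $\vartheta(G)$ be the distance, in operator norm, from the matrix of $KH$ in the basis $(\omega,\omega^\perp)$ to
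\[
\begin{pmatrix}1&-1\\-1&a\ell\end{pmatrix}.
\]
In the rest of this section constants depend only on $a$. If $\vartheta(G)\le1/2$ and $K$ is large, inverting the matrix gives
\begin{equation}\label{H}
\frac cK\,I\le H\le\frac{C\ell}K\,I,\qquad
\frac{cK}\ell\le\omega\cdot H^{-1}\omega^\perp\le\frac{CK}\ell,\qquad
\omega^\perp\cdot H^{-1}\omega^\perp\le\frac{CK}\ell.
\end{equation}
The middle inequality will give the averaged interaction its sign.

We split the deviation from a Gaussian into a smooth relative error and a smaller rough error. For $f:\Z^2\to\R$ and smooth $g:\R^2\to\R$, set
\begin{gather*}
\|f\|_G=\frac1M\sum_k|f(k)|e^{|k-m|_H},\\
[g]_G=\max\Big\{\max_{0\le n\le2}\|D^ng(m)\|_H,\ \sup_{n\ge3}\frac{\ell^n}{(n!)^3}\sup_{x\in\R^2}\|D^ng(x)\|_H\Big\}.
\end{gather*}
Here $\|\cdot\|_H$ is the norm of a multilinear form with respect to $|\cdot|_H$.

\begin{definition}[Packets]
A function $P:\Z^2\to\R$ is a \emph{packet with profile} $(G,g)$ if
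\[
\vartheta(G)\le\tfrac12,\qquad[g]_G\le K^{-1/4},\qquad\|P-G(1+g)\|_G\le K^{-3/8}.
\]
\end{definition}

Fix $\gamma=a/100$ and a continuous function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{proposition}[Doubling step]\label{step}
Let $P$ be a packet with profile $(G,g)$, where $\vartheta(G)\le1/4$ and $K$ is sufficiently large in terms of $a$. Let $P'=\cT_\omega P+\cR$, where $\cR$ is real and
\begin{equation}\label{rem}
\sum_k|\cR(k)|e^{\gamma|k|}\le M^2e^{-\gamma K}.
\end{equation}
Then $P'$ is a packet with a profile $(G',g')$ whose parameters satisfy
\begin{equation}\label{param}
M'\ge M^2,\qquad|m'-2m|\le K^{1/3},\qquad\vartheta(G')\le\vartheta(G)+K^{-1/5}.
\end{equation}
If $M,m,H$ and the values of $P$ and $g$ depend continuously on a parameter, then so do $M',m',H'$ and the values of $g'$.
\end{proposition}

\begin{proof}
We write $A\lessapprox B$ for $A\le K^{o(1)}B$, where $o(1)\to0$ as $K\to\infty$ at a rate depending only on $a$. For $p+q=k$ put
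\[
X_p=H^{1/2}(p-m),\qquad Y=\frac{X_p+X_q}{\sqrt2}=\frac{H^{1/2}(k-2m)}{\sqrt2},\qquad Z=\frac{X_q-X_p}{\sqrt2}=\frac{H^{1/2}z}{\sqrt2}.
\]
Then $|X_p|^2+|X_q|^2=|Y|^2+|Z|^2$. In these variables the lattices have mesh $O(\sqrt{\ell/K})$. Let $\widetilde g$ denote $g$ as a function of $X$. Taylor's formula gives
\begin{equation}\label{g}
|\widetilde g(X)|+\|D\widetilde g(X)\|+\|D^2\widetilde g(X)\|\le CK^{-1/4}(1+|X|)^3.
\end{equation}
Hence $\|G\|_G+\|P\|_G\le C$ and $\|Gg\|_G\le CK^{-1/4}$. We measure errors at the new scale by
\[
\|f\|_*=\frac1{KM^2}\sum_k|f(k)|e^{5|Y|/4}.
\]

\smallskip\noindent\emph{Step 1: freezing the coefficients.}
Set
\begin{gather*}
b_0(z)=(\omega\cdot z)(\omega^\perp\cdot z),\qquad w(k)=\exp\Big(-\frac{a(\omega^\perp\cdot k)^2}{4K}\Big),\\
\cB(f,h)(k)=\sum_{p+q=k}b_0(q-p)f(p)h(q).
\end{gather*}
The form $\cB$ is symmetric. With $\tau=|X_p|+|X_q|$ we have $|z|+|k-2m|\le C\sqrt K\tau$ and $5|Y|/4\le0.9\,\tau$. The spare factor $e^{-\tau/10}$ absorbs powers of $\tau$, so
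\begin{equation}\label{bil}
\|\cB(f,h)\|_*\le Ce^{-S/20}\|f\|_G\|h\|_G\quad\text{if $f$ is supported in }\{|X_p|\ge S\},\ S\ge0.
\end{equation}

Since $\big|k/|k|-\omega\big|\le|k-2m|/K$, we have $|b-b_0|\le C|z|^2|k-2m|/K$; this bound also holds for $k=0$. Moreover,
\[
\big|e^{-a(|k|-\omega\cdot k)}-w(k)\big|\le C|k-2m|^3/K^2.
\]
For $|k-2m|\le K$ this holds because $(\omega^\perp\cdot k)^2/(4K)$ is the quadratic Taylor polynomial of $|k|-\omega\cdot k$ at $2m$. Otherwise it holds because both terms lie in $[0,1]$. The kernels of $\cT_\omega$ and $w\cB$ thus differ by at most $C\sqrt K(1+\tau)^5$. Also $5|Y|/4\le\gamma|k|+\gamma K/2$ for large $K$, so $\|\cR\|_*\le e^{-\gamma K/2}$. Therefore
\[
\|P'-w\cB(P,P)\|_*\le CK^{-1/2}.
\]

Let $\eta=P-G(1+g)$, $S=\ell^{1/3}$ and $\eta_0(p)=\chi(|X_p|/S)\eta(p)$. Expand $\cB(P,P)$. By \eqref{bil}, the terms quadratic in $Gg+\eta$ contribute $O(K^{-1/2})$, and $\cB(\eta-\eta_0,G)$ contributes $O(e^{-S/20}K^{-3/8})$. Since $0\le w\le1$,
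\begin{equation}\label{s1}
\big\|P'-w\big[\cB(G,G+2Gg)+2\cB(\eta_0,G)\big]\big\|_*\le CK^{-1/2}+Ce^{-S/20}K^{-3/8}.
\end{equation}

\smallskip\noindent\emph{Step 2: the smooth error.}
Write $b_0(z)=\beta(Z)=\sum_{i,j}\beta_{ij}Z_iZ_j$, and let $\EE$ denote expectation over a standard Gaussian vector $Z\in\R^2$. By \eqref{H},
\begin{equation}\label{beta}
|\beta_{ij}|\le CK,\qquad\bar\beta:=\EE\beta(Z)=2\,\omega\cdot H^{-1}\omega^\perp\in[cK/\ell,\,CK/\ell].
\end{equation}
Let $G_*$ be the Gaussian with parameters $(M^2,2m,H/2)$, that is,
\[
G_*(k)=\frac{M^2\sqrt{\det H}}{4\pi}\,e^{-|Y|^2/2}.
\]
For fixed $k$, the variable $Z$ runs through a translated lattice of covolume $2\sqrt{\det H}$. So $\cB(G,G+2Gg)(k)/G_*(k)$ is a Riemann sum for
\[
\EE\Big[\beta(Z)\Big(1+2\widetilde g\Big(\frac{Y+Z}{\sqrt2}\Big)\Big)\Big]=:\bar\beta\,(1+g_1(Y)).
\]
By \eqref{g}, the $Z$-gradient of the integrand, including the Gaussian density, is bounded by $CK(1+|Y|)^3(1+|Z|)^6e^{-|Z|^2/2}$. The error of the Riemann sum is then $\lessapprox K^{1/2}(1+|Y|)^3$, and
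\begin{equation}\label{s2}
\|\cB(G,G+2Gg)-\bar\beta G_*(1+g_1)\|_*\lessapprox K^{-1/2}.
\end{equation}
Gaussian integration by parts gives
\[
g_1(Y)=2\,\EE\,\widetilde g\Big(\frac{Y+Z}{\sqrt2}\Big)+\sum_{i,j}\frac{\beta_{ij}}{\bar\beta}\,\EE\,(\partial_i\partial_j\widetilde g)\Big(\frac{Y+Z}{\sqrt2}\Big).
\]
The ratios $\beta_{ij}/\bar\beta$ are $O(\ell)$, but they come with two more derivatives, which gain $\ell^{-2}$ in the definition of $[g]_G$. Thus
\begin{equation}\label{g1}
\frac{\ell^n}{(n!)^3}\sup_Y\|D_Y^ng_1\|\le2^{-n/2}\Big(2+\frac{Cn^6}\ell\Big)K^{-1/4},\qquad n\ge3.
\end{equation}
For $n\le2$, \eqref{g} and the bound on $[g]_G$ give $\|D_Y^ng_1(0)\|\le C\ell K^{-1/4}$.

\smallskip\noindent\emph{Step 3: the rough error becomes smooth.}
We have $Z=Y-\sqrt2X_p$ and $G(q)/G_*(k)=2M^{-1}e^{(|X_p|^2-|Z|^2)/2}$. Hence, exactly,
\begin{equation}\label{s3}
2\cB(\eta_0,G)=\bar\beta G_*g_2,
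\end{equation}
where
\[
g_2(Y)=\frac4{M\bar\beta}\sum_p\eta_0(p)\,e^{|X_p|^2/2}\,\beta(Y-\sqrt2X_p)\,e^{-|Y-\sqrt2X_p|^2/2}.
\]
By Cauchy's estimates, the $n$-th derivative of $\beta(Z)e^{-|Z|^2/2}$ is bounded on $\R^2$ by $C^{n+1}n!\,K$. On the support of $\eta_0$ we have $e^{|X_p|^2/2}\le e^{2\ell^{2/3}}$. Consequently, uniformly in $n\ge0$,
\begin{equation}\label{g2}
\frac{(2\ell)^n}{(n!)^3}\sup_Y\|D_Y^ng_2\|\le C\ell\,e^{2\ell^{2/3}}\frac{(C\ell)^n}{(n!)^2}K^{-3/8}\lessapprox K^{-3/8},
\end{equation}
because $x^n/(n!)^2\le e^{2\sqrt x}$.

\smallskip\noindent\emph{Step 4: the new profile.}
Let $J(Y)$ be the Taylor polynomial of degree two of $g_1+g_2$ at $Y=0$. Its coefficients are $\lessapprox K^{-1/4}$. As functions of $k$, define
\[
G'=\bar\beta\,w\,G_*e^J,\qquad g'=g_1+g_2-J.
\]
By the last inequality of \eqref{H}, $\ln w$ is a quadratic form in $Y$ with coefficients $O(1/\ell)$. So $G'$ is a Gaussian. In the variable $Y$, the Hessian of $-\ln G'$ is $I+O(1/\ell)$, and the center $Y'$ of $G'$ satisfies $|Y'|\lessapprox K^{-1/4}$. It follows that
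\begin{equation}\label{new}
M'=(1+o(1))\bar\beta M^2,\qquad|m'-2m|\lessapprox K^{1/4},\qquad|x|_{H'}=(1+o(1))|x|_{H/2},
\end{equation}
and
\[
\big\|2KH'-KH-a\,\omega^\perp\otimes\omega^\perp\big\|\lessapprox K^{-1/4}.
\]
Let $K',\omega',\ell'$ be the quantities attached to $m'$. Then $|K'/(2K)-1|$, $|\omega'-\omega|$ and $|\ell'-\ell-1|$ are all $\lessapprox K^{-3/4}$. The added term $a\,\omega^\perp\otimes\omega^\perp$ matches the increase of $a\ell$ in the reference matrix. This proves \eqref{param}.

Next we bound $[g']_{G'}$. Passing from $\ell$ and the variable $Y$ to $\ell'$ and the norm $|\cdot|_{H'}$ costs at most $(1.02)^n$ at order $n$. Now
\[
\sup_{n\ge3}2\,(1.02/\sqrt2)^n<0.76.
\]
By \eqref{g1} and \eqref{g2}, the terms with $n\ge3$ in $[g']_{G'}$ are therefore at most $0.8K^{-1/4}$. The derivatives of $g'$ of order at most two vanish at $Y=0$, so they are $\lessapprox K^{-1/2}$ at $Y'$. Since $0.8<2^{-1/4}$, we get $[g']_{G'}\le(K')^{-1/4}$.

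It remains to bound the new rough error. We have
\[
\bar\beta wG_*(1+g_1+g_2)-G'(1+g')=\bar\beta wG_*\big[(1+J-e^J)+(1-e^J)g'\big].
\]
The bracket has modulus $\lessapprox K^{-1/2}(1+|Y|)^5e^{|Y|^2/4}$, so this difference has $\|\cdot\|_*$ norm $\lessapprox K^{-1/2}$. By \eqref{new}, $|k-m'|_{H'}\le5|Y|/4+1$. Together with \eqref{beta} this gives $\|f\|_{G'}\le C\ell\|f\|_*$. Collecting \eqref{s1}, \eqref{s2} and \eqref{s3}, we obtain
\[
\|P'-G'(1+g')\|_{G'}\le C\ell\big(K^{-1/2+o(1)}+e^{-\ell^{1/3}/20}K^{-3/8}\big)\le(K')^{-3/8}.
\]
Thus $P'$ is a packet.

Finally we check continuity. The function $g_1$ is an integral of $\widetilde g$ against a smooth kernel with Gaussian decay. The function $g_2$ is a finite sum with a continuous cutoff. By \eqref{g} and dominated convergence, both depend continuously on the parameter, together with their derivatives. The same then holds for $J$, $G'$ and $g'$.
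\end{proof}

\subsection{The infinite cascade}

\begin{proposition}[One-sided lower bound]\label{cascade}
Property $(\mathrm L_N)$ holds for $d=2$ and some $N=N(a)$.
\end{proposition}

\begin{proof}
Let $K_*=K_*(a)$ be large, and let $K\in[K_*,3K_*]$ be a real parameter.

\smallskip\noindent\emph{Step 1: the datum.}
Let $G_0$ be the Gaussian with $M_0=e^{3aK/2}$, $m_0=(K,0)$ and $\vartheta(G_0)=0$. Put
\[
F(k)=\chi\big(K^{-2/3}|k-m_0|\big)G_0(k),\qquad K_\pm=K\pm2K^{2/3},\qquad\lambda=e^{aK_+}.
\]
Let $\psi$ be the one-sided solution of \eqref{psi} with $\psi_k(0)=e^{\varphi(k)}F(k)$, and let $v$ be its velocity. As $K$ varies, the data $v_0$ stay in a bounded subset of $(\cH_N)_\CC$, where $N=4K_*$. Each $\psi_k(1)$ is real and continuous in $K$.

Expand $\psi=\sum_{n\ge1}\psi^{(n)}$, where $\psi_k^{(1)}(t)=e^{(1-t)\varphi(k)}F(k)$ and
\[
\psi_k^{(n)}(t)=\int_0^te^{-(t-s)\varphi(k)}\sum_{l=1}^{n-1}\sum_{p+q=k}b(p,q)\psi_p^{(l)}(s)\psi_q^{(n-l)}(s)\,ds,\qquad n\ge2.
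\]
The term $\psi^{(n)}$ is supported in $|k-nm_0|\le2nK^{2/3}$, where $nK_-\le|k|\le nK_+$. In particular the expansion is finite for each $k$.

\smallskip\noindent\emph{Step 2: the first packet.}
Let $\Sigma=\{|\arg t|\le\pi/3,\ \re t\le1+1/\lambda\}$ and
\[
x_n=\sum_k\sup_{t\in\Sigma}e^{-n\lambda(1-\re t)}|\psi_k^{(n)}(t)|.
\]
Then $x_1\le e\sum_kF(k)\le3M_0$. For $n\ge2$ we have $\varphi(k)\ge e^{anK_-}\ge2n\lambda$ on the support of $\psi^{(n)}$, and $|b|\le(nK_+)^2$ in the sum that defines it. On the segment $[0,t]$ we have $|ds|\le2\,d\re s$. Hence
\[
x_n\le4(nK_+)^2e^{-anK_-}\sum_{l=1}^{n-1}x_lx_{n-l}.
\]
For large $K$ we have $12n^3K_+^2e^{1.8aK-anK_-}\le1$ for all $n\ge2$. By induction,
\[
x_n\le3e^{aK(1.8-0.3n)}.
\]
The disc $D=D(1,1/\lambda)$ lies in $\Sigma$. So the velocity $v^{(n)}$ of $\psi^{(n)}$ satisfies
\[
\|v^{(n)}\|_{2\gamma,D}\le4nK_+e^{2\gamma nK_+}e^nx_n\le e^{aK(1.8-0.275n)}.
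\]
Summing over $n$ gives
\begin{equation}\label{seed}
\|v\|_{2\gamma,D}\le2e^{1.525aK},\qquad\|v-v^{(1)}\|_{2\gamma,D}\le2e^{1.25aK}.
\end{equation}
Since $|k-m_0|_{H_0}\le\gamma(|k|+K)$, the second bound yields $\|\psi(1)-F\|_{G_0}\le2e^{-0.24aK}$. Also $\|F-G_0\|_{G_0}\le Ce^{-cK^{1/3}}$ by \eqref{H}. Thus $\psi(1)$ is a packet with profile $(G_0,0)$.

\smallskip\noindent\emph{Step 3: the time derivative is negligible.}
Apply Lemma \ref{square} with $\sigma=2\gamma$, $\varepsilon=\gamma$, $r=1/(2\lambda)$ and the first bound in \eqref{seed}. For large $K$ it gives $\|v\|_{aj+\gamma,D(1,r)}\le\exp(1.53\,aK2^j)$. Cauchy's estimate then yields
\begin{equation}\label{dt}
\sum_ke^{(aj+\gamma)|k|}|\partial_t\psi_k(1)|\le2\lambda\exp(1.53\,aK2^j)\le\exp(2.6\,aK2^j),\qquad j\ge0.
\end{equation}

\smallskip\noindent\emph{Step 4: iteration.}
We construct $y_j\in\R^2$ with $y_0=0$ and $|y_j|\le aj$ such that
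\[
P_j(k)=e^{y_j\cdot k}\psi_k(1)
\]
is a packet with a profile $(G_j,g^{(j)})$, and consecutive profiles satisfy \eqref{param}. Step 2 is the case $j=0$. Suppose that the construction has reached the index $j$, and write $K_j=|m_j|$, $\omega_j=m_j/K_j$. If $K_*$ is large, summing \eqref{param} gives
\begin{equation}\label{ind}
M_j\ge\exp(1.5\,aK2^j),\qquad0.9\le\frac{K_j}{2^jK}\le1.1,\qquad\vartheta(G_j)\le\tfrac14.
\end{equation}
Set $y_{j+1}=y_j+a\omega_j$. Multiplying \eqref{psi} at $t=1$ by $e^{y_{j+1}\cdot k-a|k|}$, we get the identity
\[
P_{j+1}=\cT_{\omega_j}P_j+\cR_j,\qquad\cR_j(k)=-e^{y_{j+1}\cdot k-a|k|}\,\partial_t\psi_k(1).
\]
Here $|\cR_j(k)|\le e^{aj|k|}|\partial_t\psi_k(1)|$. By \eqref{dt} and \eqref{ind},
\[
\sum_k|\cR_j(k)|e^{\gamma|k|}\le\exp(2.6\,aK2^j)\le M_j^2e^{-\gamma K_j}.
\]
So \eqref{rem} holds, and Proposition \ref{step} completes the induction. Its last assertion shows, by the same induction, that $m_j$ and $y_j$ are continuous in $K$.

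\smallskip\noindent\emph{Step 5: reaching every scale.}
Let $R$ be large and $R'=R+R^{2/3}$. Choose $j$ with $1.1\cdot2^jK_*\le R'<2.2\cdot2^jK_*$. By \eqref{ind}, $K_j\le R'$ when $K=K_*$, and $K_j\ge R'$ when $K=3K_*$. By continuity, $K_j=R'$ for some $K$.

The ellipse $|k-m_j|_{H_j}\le1$ contains at most $CK_j$ lattice points. Since $P_j$ is a packet, its sum over these points is at least $cM_j\ge ce^{aK_j}$. So $P_j(k)\ge1$ at one of them. There $|k-m_j|\le C\sqrt{K_j}$, whence $R\le|k|\le R+2R^{2/3}$. As $j\le\log_2R$, we conclude that
\[
|\widehat v(k,1)|\ge|\psi_k(1)|\ge e^{-aj|k|}\ge e^{-a|k|\log_2|k|}.\qedhere
\]
\end{proof}

Propositions \ref{transfer} and \ref{cascade} prove Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}\label{sec4}

\subsection{A positive recursion}

For the datum $ie^{ix}$, the one-sided solution is $\widehat v(n,t)=ic_n(t)$, where $c_1(t)=e^{-\varphi(1)t}$ and
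\[
c_n(t)=\frac n2\int_0^te^{-(t-s)\varphi(n)}\sum_{l=1}^{n-1}c_l(s)c_{n-l}(s)\,ds\ge0,\qquad n\ge2.
\]
This recursion appears in \cite{BFPRT,PR}. It is positive, so we may keep a single term, as in \cite{DHW}. We claim that
\[
c_n(t)\ge8^{1-n}e^{-n\varphi(1)}e^{-anj}\qquad\text{for }1\le n\le2^j,\quad1-2^{-j}\le t\le1.
\]
This is clear for $j=0$. In passing from $j-1$ to $j$ we may assume $n>2^{j-1}$. Keep only $l=\lfloor n/2\rfloor$ and $s\in[t-2^{-j},t]$. The induction hypothesis applies to both factors, and
\[
\frac n2\int_0^{2^{-j}}e^{-s\varphi(n)}ds\ge\frac n4\min\{2^{-j},e^{-an}\}\ge\frac18e^{-an}.
\]
This proves the claim. Taking $n=\lceil R\rceil$ and $j=\lceil\log_2n\rceil$ gives $(\mathrm L_1)$. Part (1) now follows from Proposition \ref{transfer}.

\subsection{A reverse squaring estimate}

Let $u_0\ne0$ and $Q=[t_1,t_2]$ with $0<t_1<1<t_2$. By Proposition \ref{complex}, $u$ is holomorphic in $t$ and satisfies \eqref{upperC} on the $\delta$-neighborhood of $Q$. Decrease $\delta$ so that $[1-2\delta,1+2\delta]\subset Q$, and put $r=\delta/4$. For $\sigma\ge0$ and $\rho\le2r$ define
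\[
W(\sigma,\rho)=\sup\{|u(z,t)|:\ |\im z|\le\sigma,\ t\in D(1,\rho)\}<\infty.
\]
Then $|\widehat u(k,t)|\le W(\sigma,\rho)e^{-\sigma|k|}$ on $D(1,\rho)$. The mean of $u^2$ is bounded on $D(1,2r)$, and the equation gives
\[
\widehat{u^2}(k)=\frac{2i}k\big(\partial_t+\varphi(k)\big)\widehat u(k),\qquad k\ne0.
\]
Sum the Fourier series of $u^2$ and use Cauchy's estimate in $t$. For $\varepsilon,h\in(0,1]$ with $\rho+h\le2r$, we find
\[
W(\sigma,\rho)^2\le C+\frac8{h\varepsilon}\,W(\sigma+a+\varepsilon,\rho+h).
\]
Let $W_j=W(\sigma_0+aj+1-2^{-j},\,2r-2^{-j}r)$. If $W_0\ge1$, then $W_j^2\le A4^jW_{j+1}$, with $A\ge1$ independent of $\sigma_0$ and $j$. Hence $V_j=W_j/(A4^{j+1})$ satisfies $V_{j+1}\ge V_j^2$.

If $u(\cdot,1)$ vanished, uniqueness and analyticity in time would give $u_0=0$. So $u(\cdot,1)$ is a nonzero entire function of mean zero, and it is unbounded by Liouville's theorem. We can therefore choose $\sigma_0$ with $V_0\ge e$. Then
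\begin{equation}\label{growth}
W(\sigma_0+1+aj,2r)\ge\exp(2^j),\qquad j\ge0.
\end{equation}

Suppose that for every $\kappa>0$ there were a constant $C_\kappa$ with
\[
\sup_{t\in D(1,2r)}|\widehat u(k,t)|\le C_\kappa\exp\big(-a|k|\log_2|k|-(\sigma_0+2+a\kappa)|k|\big),\qquad k\ne0.
\]
The left side of \eqref{growth} would then be at most
\[
2C_\kappa\exp\Big(\sup_{x>0}\,ax(j-\kappa-\log_2x)\Big)\le2C_\kappa\exp\big(a2^{j-\kappa}\big).
\]
This contradicts \eqref{growth} once $a2^{-\kappa}<1$. Hence there are a constant $C$, wavenumbers $|k_i|\to\infty$ and times $s_i\in D(1,2r)$ with
\[
|\widehat u(k_i,s_i)|\ge\exp\big(-a|k_i|\log_2|k_i|-C|k_i|\big).
\]
Apply Lemma \ref{cartan} in the variable $t$ alone, with $z_0=s_i$, to $\widehat u(k_i,t)$ divided by the right side of \eqref{upperC}. Chebyshev's inequality and Fatou's lemma, used as in Proposition \ref{transfer}, give \eqref{limsup} for almost every $t\in Q$. Since $Q$ is arbitrary, part (2) follows. \qed

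\section{Sharpness and optimality discussion}\label{sec5}

The spectral asymptotics determines the exact logarithmic ultra-analytic type of the flow.

\begin{corollary}[Exact growth of derivatives]\label{cor}
Every solution with datum in $\cH$ satisfies, for every $t>0$,
\[
\limsup_{n\to\infty}\ (\ln n)\Big(\frac{\||D|^nu(t)\|_2}{n!}\Big)^{1/n}\le k_d\ln2.
\]
Whenever \eqref{asym} holds, the limit exists and equals $k_d\ln2$.
\end{corollary}

\begin{proof}
For $c>0$ and large $n$, the function $R^ne^{-cR\ln R}$ is maximal where $cR(1+\ln R)=n$. At that point $R\sim n/(c\ln n)$. By Stirling's formula the maximum equals $n!\big((1+o(1))/(c\ln n)\big)^n$.

By Theorem \ref{thm1}, $\sum_k|\widehat u(k,t)|e^{c|k|\ln|k|}<\infty$ for each $c<a/\ln2$. This gives the upper bound. If \eqref{asym} holds and $c>a/\ln2$, then
\[
\||D|^nu(t)\|_2\ge R^n\cE(R,t)\ge R^ne^{-cR\ln R}
\]
for all large $R$. This gives the lower bound.
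\end{proof}

\begin{remark}[The exceptional set]
For $d\ge2$ some data must be excluded in Theorem \ref{thm2}. The shear flow with datum $(0,f(x_1),0,\dots,0)$ has $\widehat u(k,t)=\exp(-\mu te^{a|k|})\widehat u_0(k)$. In particular, part (2) of Theorem \ref{thm3} has no analogue for \eqref{NS}. We do not classify the exceptional data or times.
\end{remark}

\begin{remark}[Individual modes and the degree $N$]
The full limit \eqref{asym} concerns the spectral tail. For single coefficients we obtain the upper bound at every $k$ and the lower bound along a sequence, and we do not assert a lower bound at every $k$. The degree $N(a)$ given by the proof is very large, and we have not tried to minimize it.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BFPRT}
C. Bardos, U. Frisch, W. Pauls, S. S. Ray, and E. S. Titi,
Entire solutions of hydrodynamical equations with exponential dissipation,
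\emph{Comm. Math. Phys.} \textbf{293} (2010), 519--543; arXiv:0812.0149.

\bibitem{DHW}
H. Dong, Y. Hu, and M. Wang,
Sharp logarithmic ultra-analyticity for fractional and nonlocal elliptic equations,
arXiv:2606.29302, 2026.

\bibitem{DW}
H. Dong and M. Wang,
Log-type ultra-analyticity of elliptic equations with gradient terms,
\emph{SIAM J. Math. Anal.} \textbf{57} (2025), 4609--4630.

\bibitem{FT}
C. Foias and R. Temam,
Gevrey class regularity for the solutions of the Navier--Stokes equations,
\emph{J. Funct. Anal.} \textbf{87} (1989), 359--369.

\bibitem{LS}
D. Li and Ya. G. Sinai,
Blow ups of complex solutions of the 3D Navier--Stokes system and renormalization group method,
\emph{J. Eur. Math. Soc.} \textbf{10} (2008), 267--313.

\bibitem{PR}
W. Pauls and S. S. Ray,
Analytic structure of solutions of the one-dimensional Burgers equation with modified dissipation,
arXiv:1908.09579, 2019.

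\bibitem{PM}
R. P\'erez-Marco,
Convergence or generic divergence of the Birkhoff normal form,
\emph{Ann. of Math. (2)} \textbf{157} (2003), 557--574.

\bibitem{Ra}
T. Ransford,
\emph{Potential Theory in the Complex Plane},
Cambridge University Press, Cambridge, 1995.

\end{thebibliography}
\end{document}
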